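# Optimal Time or Compact Space for Counting Distinct Internal Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *internal dictionary matching*, a text of length $n$ over an alphabet of size $\sigma$ is preprocessed together with $d$ of its substrings, called patterns. A CountDistinct query asks how many different patterns occur in a fragment of the text. The best known data structure, due to Chen, Dai, Mang, Shi and Xu, has query time $O(\log n)$, size $O(n\log^2 n+d)$ words and construction time $O(n\log^2 n+d\sqrt{\log n})$. We prove the following.

- Queries can be answered in the optimal time $O(\log n/\log\log n)$, with $O(n\log n+d)$ words and $O(n\log^{3/2}n+d\sqrt{\log n})$ construction time.
- Queries can be answered in polylogarithmic time with $O(n+d)$ words, and even with $O(n\log\sigma+d\log n)$ bits, the size of the packed input.
- The optimal time is impossible in the latter space. On binary texts with at most $\sqrt n$ patterns, any structure of $s$ bits needs $\Omega(\log n/\log(2+s/n))$ cell probes. For $s=O(n)$ this is $\Omega(\log n)$.

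## 1 Introduction

Classical dictionary matching preprocesses a set of patterns so that they can be found in a query text [1]. In an *internal* query, the strings involved are fragments of one text $T$ and are specified by their endpoints [22]. Charalampopoulos et al. [10] combined the two settings in the *internal dictionary matching* (IDM) problem. The input is a text $T$ of length $n$ and a dictionary $\mathcal D$ of $d$ substrings of $T$. Five queries about a fragment $T[l,r]$ have been studied:

- $\mathrm{Exists}(l,r)$ tests whether the fragment contains a pattern.
- $\mathrm{Report}(l,r)$ and $\mathrm{Count}(l,r)$ list and count the occurrences of patterns in it.
- $\mathrm{ReportDistinct}(l,r)$ and $\mathrm{CountDistinct}(l,r)$ list and count the patterns that occur in it.

The first four have data structures of $O(n+d)$ words with optimal query time [10, 12]. CountDistinct has been harder. The first solutions were approximate, or lost a polynomial factor in time or space [10, 11]. Chen, Dai, Mang, Shi and Xu [12] gave the first exact structure of size $\tilde O(n+d)$ with query time $\tilde O(1)$, where $\tilde O$ hides factors polylogarithmic in $n$. To our knowledge their bounds have not been improved.

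We ask how fast a CountDistinct query can be, how small the structure can be, and whether one structure can achieve both.

### 1.1 Our Results

**Table 1.** Exact CountDistinct queries.

| | Space | Query time | Construction |
|---|---|---|---|
| Chen et al. [12] | $O(n\log^2 n+d)$ words | $O(\log n)$ | $O(n\log^2 n+d\sqrt{\log n})$ |
| Theorem 1 | $O(n\log n+d)$ words | $O(\log n/\log\log n)$ | $O(n\log^{3/2} n+d\sqrt{\log n})$ |
| Theorem 2(a) | $O(n+d)$ words | $O(\log^{7+\varepsilon} n)$ | $\tilde O(n+d)$ expected |
| Theorem 2(b) | $O(n\log\sigma+d\log n)$ bits | $\log^{O(1)} n$ | $\tilde O(n+d)$ expected |
| Theorem 3 | $s$ bits | $\Omega(\log n/\log(2+s/n))$ | any |

#### 1.1.1 Optimal Query Time

Our first result improves all three bounds in the main theorem of [12].

**Theorem 1.** CountDistinct queries can be answered in $O(\log n/\log\log n)$ time by a data structure of $O(n\log n+d)$ words, built deterministically in $O(n\log^{3/2}n+d\sqrt{\log n})$ time.

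The proof groups the pairs of consecutive occurrences of substrings into staircase-shaped *tiles*, one for each maximal closed substring [4, 23]. A query then reduces to a weighted dominance sum with one point per tile. The tiles have total perimeter $O(n\log n)$, so all but $O(n/\log n)$ of the weights fit in $O(\log\log n)$ bits. Such weights can be summed as quickly as points can be counted.

#### 1.1.2 Linear and Compact Space

**Theorem 2.** CountDistinct queries can be answered

- **(a)** in $O(\log^{7+\varepsilon}n)$ time with $O(n+d)$ words, for any constant $\varepsilon>0$;
- **(b)** in $\log^{O(1)}n$ time with $O(n\log\sigma+d\log n)$ bits.

Both structures are built in $\tilde O(n+d)$ expected time. Their answers are always correct, and their space and query bounds hold in the worst case.

Here a query is a dominance sum over $O(n\log n)$ points that we do not store. We recover the points a query needs by function inversion [17, 20], which Aronov et al. [3] applied to range searching in implicit sets.

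#### 1.1.3 A Lower Bound

**Theorem 3.** For every large $n$, there are a dictionary of at most $\sqrt n$ binary patterns of length $O(\log n)$ and a family of binary texts of length $n$, each containing all the patterns, with the following property. Any data structure that stores such a text in $s$ bits, and answers CountDistinct queries deterministically with $t$ probes to cells of $\Theta(\log n)$ bits, has
$$t=\Omega\!\left(\frac{\log n}{\log(2+s/n)}\right).$$

For $s=\tilde O(n)$, this shows that the time in Theorem 1 is optimal. Over large alphabets that much already follows from the reduction of range counting to Count in [12], whose text has distinct letters, together with [28].

The new consequence is at $s=O(n)$. Within the space of Theorem 2(b), queries need $\Omega(\log n)$ time. Planar range counting behaves differently, since it attains $O(\log n/\log\log n)$ time in space proportional to its input [21].

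One case remains open. We obtain $O(n+d)$ *words* together with optimal time only when $d=\Omega(n\log n)$, and Theorem 3 does not rule this combination out for smaller $d$.

## 2 Preliminaries

We use the word RAM with $\Theta(\log n)$-bit words. Logarithms are binary, and $[k]=\{0,\dots,k-1\}$. The alphabet is $[\sigma]$ with $2\le\sigma\le n$; any linearly sortable alphabet reduces to this case. Patterns are distinct and nonempty. Queries with $l>r$ have answer $0$.

**Occurrences and prefixes.** Let $\mathtt{occ}(U)$ be the set of starting positions of $U$ in $T$. Let $\mathtt{lcp}(i,k)$ be the length of the longest common prefix of $T[i,n]$ and $T[k,n]$. Let $f(U)$ be the number of patterns that are prefixes of $U$, and write $f(i,\ell)=f(T[i,i+\ell-1])$. Then
$$\mathrm{Count}(l,r)=\sum_{i=l}^r f(T[i,r]). \tag{1}$$

**Suffix trees.** The suffix tree of $T$, with an end marker, can be built in $O(n)$ time [15]. After $O(n)$ further preprocessing, lowest common ancestors [7] and loci of fragments [5] take $O(1)$ time. Locating the patterns and summing along root paths gives $f$ at every internal node in $O(n+d)$ time. After that, $\ell=\mathtt{lcp}(i,k)$ and $f(i,\ell)$ take $O(1)$ time for $i\ne k$. The same holds for the reversed text and dictionary.

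**Searching.** Predecessor search on $O(\log n)$-bit keys in linear space takes $O(\log n/\log\log n)$ time with a fusion tree, built from sorted keys in deterministic linear time [30]. It takes $O(\log\log n)$ time with a y-fast trie [33]. The *dominance sum* of a set of weighted points at $(l,r)$ is the total weight in
$$Q(l,r)=\{(i,j): i\ge l,\ j\le r\}.$$
For unit weights, linear space and $O(\log n)$ query time suffice [9].

**Theorem 4 ([12]).** After $O(n+d\sqrt{\log n})$ preprocessing time, a structure of $O(n+d)$ words answers Count queries in $O(\log n/\log\log n)$ time.

## 3 Tiles of Closed Substrings

### 3.1 Grid

As in [12], we draw $T[i,j]$ as the cell $(i,j)$, in column $i$ and row $j$. The fragments of $T[l,r]$ are the cells in $Q(l,r)$.

**Definition 5.** A cell $(i,j)$ is *closed with shift* $p$, where $1\le p\le j-i$, if $T[i,j-p]=T[i+p,j]$ and this string has no occurrence starting strictly between $i$ and $i+p$. The string is the *border* of the cell. A closed cell is *marked* if its border is a pattern.

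The shift is unique, because a smaller shift $p'$ would give an occurrence of the border at $i+p'$. Marked cells therefore correspond one-to-one to pairs of consecutive occurrences of a pattern.

Let $\Phi(l,r)$ be the number of marked cells in $Q(l,r)$. A pattern with $k\ge1$ occurrences in $T[l,r]$ has $k-1$ consecutive pairs there. As in colored range counting [18], this gives
$$\mathrm{CountDistinct}(l,r)=\mathrm{Count}(l,r)-\Phi(l,r). \tag{2}$$

### 3.2 Bridges

A *bridge* is a pair of positions $i<k$ such that $\ell=\mathtt{lcp}(i,k)\ge1$ and $\mathtt{lcp}(i,k')<\ell$ whenever $i<k'<k$. Its *string* is $T[i,i+\ell-1]$. Bridges are the right closed repeats of Kosolobov [23], and they are closely related to the link-cut events of [12].

For $1\le h\le\log n$, let $U_h(x)$ be the longest prefix of $T[x,n]$ with at least $2^h$ occurrences. This prefix may be empty. The bounds in the next lemma are from [23]. Its last assertion lets us refer to a bridge without storing it.

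**Lemma 6.** There are at most $2n\log n$ bridges, and they can be listed in $O(n\log n)$ time. If a bridge $(i,k)$ has string $U$ and $h=\lfloor\log|\mathtt{occ}(U)|\rfloor$, then $U=U_h(i)$ or $U=U_h(k)$.

### 3.3 Tiles

Let $(i,j)$ be closed with shift $p$. Extend the match as far as possible in both directions: take the least $a\le i$ and the greatest $b\ge j$ with $T[a,b-p]=T[a+p,b]$. We call $(a,b)$ the *apex* of $(i,j)$. A *tile* is the set of all closed cells with a given apex, and its *weight* is its number of marked cells.

For example, $T=\mathtt{abaab}$ has the tiles $\{(1,3)\}$, $\{(3,4)\}$ and $\{(1,5),(2,5)\}$.

**Lemma 7.** If $(i,j)$ is closed with shift $p$ and apex $(a,b)$, then so is every cell of $[a,i]\times[j,b]$.

Thus a tile is a staircase with its apex at the top left corner, and all its cells have the same shift. The columns of tiles correspond to bridges.

**Lemma 8.** Fix $i$. Let $(i,k_1),\dots,(i,k_m)$ be the bridges starting at $i$, with $k_1<\dots<k_m$. Put $\ell_0=0$ and $\ell_q=\mathtt{lcp}(i,k_q)$. The closed cells of column $i$ form the disjoint segments
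$$\{i\}\times[k_q+\ell_{q-1},\ k_q+\ell_q-1],\qquad q=1,\dots,m.$$
Segment $q$ is a whole column of a tile with shift $k_q-i$, and it contains $f(i,\ell_q)-f(i,\ell_{q-1})$ marked cells.

**Lemma 9.** There are at most $2n\log n$ tiles, and at most $2n/\log n$ of them have weight greater than $\log^4 n$.

Lemmas 6–9 are proved in Appendix B.

## 4 On Querying in Optimal Time

This section proves Theorem 1. By (2) and Theorem 4, it suffices to compute $\Phi(l,r)$.

### 4.1 Problem Decomposition

Write $\Phi=\Phi_1+\Phi_2+\Phi_3+\Phi_4$, classifying each marked cell of $Q(l,r)$ by its apex $(a,b)$:

| | $b\le r$ | $b>r$ |
|---|---|---|
| $a\ge l$ | $\Phi_1$ | $\Phi_3$ |
| $a<l$ | $\Phi_2$ | $\Phi_4$ |

Faro et al. [16] use a similar split to find the maximal closed substrings of a fragment.

To preprocess, we list and radix sort the bridges. Lemma 8 gives each segment and its number of marked cells in $O(1)$ time. Its apex comes from one $\mathtt{lcp}$ query on $T$ and one on the reversed text. A second radix sort, by apex and column, assembles the tiles. This takes $O(n\log n+d)$ time.

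### 4.2 Computing $\Phi_2$ and $\Phi_3$

A tile with $a<l$ and $b\le r$ contributes all its marked cells in columns $l,l+1,\dots$. By Lemma 7, it contributes nothing unless it meets column $l$.

For each $l$, we list the tiles that meet column $l$ in increasing order of $b$. A tile's value in this list is its number of marked cells in columns $l,l+1,\dots$ if $a<l$, and $0$ if $a=l$. All values are obtained from suffix sums within tiles. Each list stores its prefix sums and a fusion tree on the keys $b$, so one search yields $\Phi_2(l,r)$. The lists have one entry per bridge.

Reversing the text and the patterns exchanges $\Phi_2$ and $\Phi_3$. The same construction therefore gives lists for the rows, and with them $\Phi_3$.

### 4.3 Computing $\Phi_4$

If column $i$ of a tile $\tau$ is segment $q$ of Lemma 8, put $z_\tau(i)=f(i,\ell_{q-1})$. We store the prefix sums of $z_\tau$ for every tile.

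**Lemma 10.** We have $\Phi_4(l,r)=0$ unless $(l,r)$ lies in a tile $\tau$ with $a<l$ and $b>r$. In that case, let $p$ be the shift of $\tau$ and let $(e,r)$ be its rightmost cell in row $r$. Then
$$\Phi_4(l,r)=\mathrm{Count}(l,r-p)-\mathrm{Count}(e+1,r-p)-\sum_{i=l}^{e}z_\tau(i).$$

A search among the segments of column $l$ finds $\tau$, if it exists. A search among those of row $r$ finds $e$.

### 4.4 Computing $\Phi_1$

A tile with $a\ge l$ and $b\le r$ lies entirely in $Q(l,r)$. So $\Phi_1$ is a dominance sum over the apexes, each carrying the weight of its tile. The next lemma adds small weights to the range counting techniques of [9, 21].

**Lemma 11.** Consider $m\le n^{O(1)}$ points in $[1,n]^2$ with nonnegative integer weights. Dominance sums take $O(\log n/\log\log n)$ time

- **(a)** with $O(n+m)$ words and $O(n+m\sqrt{\log n})$ construction time, if the weights are at most $\log^4 n$;
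- **(b)** with $O(n+m\log^2 n)$ words and construction time, if the weights are at most $n^{O(1)}$.

We apply (a) to the tiles of weight at most $\log^4 n$ and (b) to the others. By Lemma 9, this takes $O(n\log n)$ words and $O(n\log^{3/2}n)$ time.

A CountDistinct query now consists of a constant number of Count queries, fusion tree searches and dominance sums. Adding the costs in Theorem 4 proves Theorem 1. ∎

Lemmas 10 and 11 are proved in Appendix B.

## 5 On Querying in Small Space

This section proves Theorem 2.

### 5.1 Problem Decomposition

We start from the trie identity of [12, Section 4.1] and write its correction term as a dominance sum. A bridge $(i,k)$ with string $U$ of length $\ell$ creates

- the point $(i,k+\ell)$ with weight $f(U)$;
- the point $(i,k'+\ell)$ with weight $-f(U)$, where $k'$ is the first occurrence of $T[i,i+\ell]$ after $i$, if there is one.

Let $\Psi$ be the dominance sum of these points. Following [12], let $\mathtt{pos}$ be the largest $i\in[l,r]$ such that $T[i,r]$ occurs only once in $T[l,r]$.

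**Lemma 12.** $\mathrm{CountDistinct}(l,r)=\mathrm{Count}(l,r)-\mathrm{Count}(\mathtt{pos}+1,r)-\Psi(l,r)$.

Suppose that the following primitives take time $t\ge\log\log n$:

- **(P1)** compute $\mathtt{lcp}(i,k)$;
- **(P2)** given a fragment $U$ and a position $x$, compute $|\mathtt{occ}(U)|$ and the nearest occurrences of $U$ before and after $x$;
- **(P3)** compute $U_h(x)$ and $f(U_h(x))$.

Binary search with (P2) then finds $\mathtt{pos}$. The primitives also give random access to the bridges. Given a triple $(x,h,\text{direction})$, compute $U=U_h(x)$ and pair $x$ with the nearest occurrence of $U$ in that direction. Call the pair $i<k$. Accept the triple if

1. $U$ is nonempty, the pair exists, and $\mathtt{lcp}(i,k)=|U|$;
2. $h=\lfloor\log|\mathtt{occ}(U)|\rfloor$;
3. $x=i$, or $U_h(i)\ne U$.

By Lemma 6, accepted triples correspond one-to-one to bridges. We give every triple two point indices and let unused indices denote the point $(1,1)$ with weight $0$. Thus $\Psi$ is a dominance sum over $O(n\log n)$ points, each computable from its index in $O(t)$ time.

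### 5.2 Dominance Sums without Storing the Points

The bounds of [3] concern polynomial savings and hide polylogarithmic factors, which are exactly the factors we need to save. We therefore prove the version we need, using the rainbow tables of Oechslin [26]. See [8] for another use of inversion in text indexing, and [24] for inversion with small query times.

In the next two lemmas, $K$ is an integer with $\log n\le K\le\log^{O(1)}n$.

**Lemma 13.** Let $M\le n^{O(1)}$. Suppose $\varphi:[M]\to[M]$ is computable in time $t$ and every value has at most $K$ preimages. A structure of $O(M/K+K^3)$ words lists the preimages of any value in $O(tK^3\log^3K)$ time. It is built in $\tilde O(Mt)$ expected time.

**Lemma 14.** Consider $m\le n^{O(1)}$ points in $[1,n+1]^2$ with $O(\log n)$-bit integer weights. Suppose each point and its weight can be computed from its index in time $t\ge\log\log n$. A structure of $O(m\log n/K+K^3)$ words computes dominance sums in $O(tK^3\log^3K\log n)$ time. It is built in $\tilde O(mt)$ expected time.

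### 5.3 Linear Space

We keep the suffix tree, with $f$ and the number of leaves stored at its internal nodes. For (P2), we find the locus of $U$ and make range predecessor and successor queries on its suffix array interval. These take $O(\log^{\varepsilon/2}n)$ time with $O(n)$ words [6]. The string $U_h(x)$ labels the lowest ancestor of leaf $x$ with at least $2^h$ leaves. So (P3) is a weighted ancestor query, which takes $O(\log\log n)$ time with $O(n)$ words [2].

We compute $\Psi$ by Lemma 14 with $K=\lceil\log^2 n\rceil$. This takes $O(n)$ words and time $O(\log^{7+\varepsilon/2}n\,(\log\log n)^3)$. Lemma 12 and Theorem 4 now give Theorem 2(a).

### 5.4 Compact Space

We keep compressed suffix trees of $T$ and of its reverse [31]. They occupy $O(n\log\sigma)$ bits. In polylogarithmic time they return $\mathtt{lcp}$ values and entries of the suffix array $\mathrm{SA}$ and its inverse. Binary search then gives the suffix array interval of any fragment, and hence $|\mathtt{occ}(U)|$ and $U_h(x)$.

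Apply Lemma 14 with $K=\lceil\log^3n\rceil$ to the unit-weight points $(j,\mathrm{SA}[j])$. This takes $O(n)$ bits and counts the occurrences of $U$ up to any position. Another binary search completes (P2).

The value $f(T[i,j])$ is the number of patterns of length at most $j-i+1$ whose suffix array interval contains $\mathrm{SA}^{-1}[i]$. This is a difference of two dominance counts on $d$ points, and it needs $O(d)$ words. This completes (P3).

It remains to replace Theorem 4. The answer to Count depends only on the string $T[l,r]$, so we may use (P2) to move to its leftmost occurrence.

**Lemma 15.** Let $T[l,r]$ be the leftmost occurrence of its string. Let $X(l)$ count the pattern occurrences in $T$ that start at or after $l$, and let $Y(r)$ count those that end after $r$. Let $Z(l,r)$ count the patterns whose leftmost occurrence starts before $l$ and ends after $r$. Then
$$\mathrm{Count}(l,r)=X(l)-Y(r)+Z(l,r).$$

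The term $Z$ is a dominance count on $d$ points. We store $X$ at every $\lceil\log n\rceil$-th position and recover its other values from $X(i)-X(i+1)=f(T[i,n])$. We handle $Y$ in the same way on the reversed text.

Finally, Lemma 14 with $K=\lceil\log^3 n\rceil$ computes $\Psi$ in polylogarithmic time with $O(n/\log n)$ words. The total is $O(n\log\sigma+d\log n)$ bits, and every component is built in $\tilde O(n+d)$ expected time. This proves Theorem 2(b). ∎

Lemmas 12–15 are proved in Appendix B.

## 6 On the Trade-off between Time and Space

This section proves Theorem 3. We use Pătraşcu's encoding of butterfly graphs by rectangles [29] and the cell sampling method [25, 27, 32]. The new ingredient is a text in which each $O(\log n)$-bit piece controls an edge in each of $\Theta(\log^2n)$ butterflies. Knowing only a $1/\sqrt{\log n}$ fraction of the edges then reveals a constant fraction of the information in the text.

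Throughout, $n$ is sufficiently large. We fix
$$L=\lceil\log n\rceil,\quad A=\lfloor L/16\rfloor,\quad c=\lceil A^2/64\rceil,\quad \beta=L^3,\quad B=L^4,\quad H=\Big\lfloor\frac{L}{16\log B}\Big\rfloor,$$
$$V=B^{2H},\quad G=\beta HV,\quad R=\Big\lfloor\frac{n}{24GL}\Big\rfloor,\quad R'=\lceil R/128\rceil,\quad m=R'G.$$
Then $G\le L^42^{L/8}$, $B^H\ge2^{L/20}$, $R\ge2\cdot4^A$ and $m=\Theta(n/L)$.

### 6.1 Hard Texts

Fix $4G$ distinct *tags* in $\{0,1\}^L$. The text begins with $R$ *rounds*. Round $\rho$ has two *arms* $u_\rho,v_\rho\in\{0,1\}^A$. It consists of one *phrase* $u_\rho\,\#\,\theta\,v_\rho$ for every tag $\theta$, in an order chosen below. The dictionary consists of all strings $u\,\#\,\theta\,v$, where $\theta$ is a tag and $u,v$ are binary strings of length at most $A$. Its size is at most $4G\cdot4^{A+1}\le\sqrt n$.

We encode the text and the patterns by $0\mapsto00$, $1\mapsto01$ and $\#\mapsto011$. The string $11$ appears only inside the code of $\#$. Hence an occurrence of a pattern within the rounds lies in a single phrase, aligned at $\#$. A phrase has at most $3L$ bits, so the rounds have at most $n/2$ bits. We append all the patterns and pad with zeros to length $n$. Our queries stay within the rounds.

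A *window* of round $\rho$ is a pair formed by a suffix of $u_\rho$ and a prefix of $v_\rho$. For $\rho<\rho'$, let $\mu(\rho,\rho')$ count the windows that belong to both rounds and to no round between them. The two rounds are *linked* if $\mu(\rho,\rho')\ge1$. Kosolobov [23] uses random arms in a similar way to produce many closed repeats.

**Lemma 16.** We can choose the arms, a set of *fixed* rounds and a disjoint set of $R'$ *data* rounds so that each data round is linked to at least $c$ earlier fixed rounds.

For each data round, select exactly $c$ such fixed rounds as its *partners*.

**Lemma 17.** Let $I$ and $J$ be ranges of consecutive phrases in rounds $\rho<\rho'$, respectively. A signed sum of four CountDistinct queries, determined by the positions of $I$ and $J$, equals $\mu(\rho,\rho')$ times the number of tags common to $I$ and $J$.

### 6.2 Butterflies

Our *butterfly* has levels $h=0,\dots,H$. Level $h$ consists of the $V$ pairs of strings $(\xi,\eta)\in[B]^h\times[B]^{2H-h}$. For $h<H$ and $b\in[B]$, an edge with *label* $b$ leads from $(\xi,\eta)$ to $(\xi b,\eta^-)$, where $\eta^-$ is $\eta$ without its last digit. The edges between consecutive levels split into disjoint copies of the complete bipartite graph $K_{B,B}$, called *switches*.

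A *path* goes from level $0$ to level $H$. It is described by its label sequence $x\in[B]^H$ and the second component $y\in[B]^{2H}$ of its first vertex. It uses the edge with label $b$ out of $(\xi,\eta)$ exactly when $\xi b$ is a prefix of $x$ and $\eta$ is a prefix of $y$.

Give each vertex of level less than $H$ exactly $\beta$ *slots*. For each $\xi$ of length $h<H$, create a *class* of $N_\xi=\beta B^{2H-h}$ *items*. There are $G$ items in total. Each fixed round $\rho$ assigns a label $\chi_\rho(g)\in[B]$ to each item $g$. These labels are the same for all hard texts.

An *input* specifies, for each data round and each $\xi$, a bijection from class $\xi$ to the slots of the vertices $(\xi,\cdot)$. It therefore fills $m$ slots.

For each data round $\rho'$ and each of its partners $\rho$, take a copy of the butterfly. In this copy, an item $g$ that $\rho'$ places at a vertex *blocks* the edge with label $\chi_\rho(g)$ out of that vertex. A path is *free* if it has no blocked edge.

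**Lemma 18.** Each input can be represented by an ordering of the phrases within the rounds so that $16$ CountDistinct queries decide whether a given path in a given copy is free. The queries do not depend on the input.

Call an input *good* if every vertex of every copy has at most $B/2$ blocked incoming edges.

**Lemma 19.** The labels $\chi_\rho(g)$ can be chosen so that both of the following hold.

- **(i)** Let $\rho_1,\dots,\rho_c$ be the partners of any data round, and let $E_1,\dots,E_c\subseteq[B]$ satisfy $\sum_i|E_i|\ge2LB$. Then at most $L^6$ items $g$ have $\chi_{\rho_i}(g)\notin E_i$ for all $i$.
- **(ii)** At least half of the inputs are good.

Fix such labels. A *routing* is a choice of a perfect matching in every switch of every copy. It consists of $k=cR'V$ paths, and it is *free* if all these paths are free.

**Lemma 20.** A good input has at least $B^{31kH/32}$ free routings.

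Lemmas 16–20 are proved in Appendix B.

### 6.3 Cell Sampling

*Proof of Theorem 3.* Let memory cells and their addresses have $w=\Theta(\log n)$ bits. Pad the memory to $S=\max\{m,\lceil s/w\rceil\}$ cells. Put $\Delta=\lfloor\gamma m\rfloor$, where $\gamma\in(0,1)$ is a constant small enough that $2w\Delta\le mL/100$. Suppose, for a contradiction, that
$$16t\log(2S/\Delta)\le \frac{H\log B}{32}. \tag{3}$$
Then $16t\le L$. By Lemma 18, testing all the paths of a routing reads at most
$$16tk\le cR'VL\le m/H\le\Delta/2$$
memory cells.

*A small sample certifies many routings.* Fix a good input. A set $C$ of memory cells *certifies* a path if the test for that path reads only cells of $C$ and answers "free". A uniformly random set of $\Delta$ cells certifies all the paths of a given free routing with probability at least $(\Delta/2S)^{16tk}$. By (3), this is at least $B^{-kH/32}$. By Lemma 20, some set $C$ of size $\Delta$ therefore certifies at least $B^{15kH/16}$ routings.

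Choose such a set, and call its addresses and contents the *description* of the input. There are at most $2^{mL/100}$ descriptions. A description determines the certified paths, because every test can be simulated until it leaves $C$.

*Many vertices have many certified edges.* For each of the $kH$ vertices $v$ of level less than $H$ in the copies, let $E(v)$ be the set of labels with which certified paths leave $v$. A routing is determined by its label at each such vertex. Hence
$$\prod_v|E(v)|\ge B^{15kH/16}.$$

A *site* is a pair consisting of a data round and a butterfly vertex of level less than $H$. It has $\beta$ slots and $c$ copies $v_1,\dots,v_c$, one for each partner. Since $|E(v)|\le B$ always holds, at least half of the sites satisfy $\prod_i|E(v_i)|\ge B^{7c/8}$. At such a site, the inequality of arithmetic and geometric means gives
$$\sum_i|E(v_i)|\ge cB^{7/8}=cB/\sqrt L\ge2LB.$$

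*Few inputs share a description.* Certified paths are free. So every item $g$ placed at such a site has $\chi_{\rho_i}(g)\notin E(v_i)$ for all $i$. By Lemma 19(i), the description identifies at least $m/2$ slots that have at most $L^6$ candidate items each.

Put $\Pi=\prod_\xi N_\xi^{R'N_\xi}$, the product of the class sizes over all $m$ slots. Every class has at least $2^{L/20}$ items, so at most $(L^62^{-L/20})^{m/2}\,\Pi$ inputs share one description. The total number of inputs is $\prod_\xi(N_\xi!)^{R'}\ge e^{-m}\Pi$. The fraction of good inputs is therefore at most
$$2^{mL/100}\big(eL^32^{-L/40}\big)^m<\tfrac12,$$
contrary to Lemma 19(ii).

Thus (3) fails. Since $H\log B=\Omega(\log n)$ and $S/\Delta=O(1+s/n)$, the theorem follows. ∎

## 7 Conclusion

With near-linear space, the query complexity of CountDistinct is $\Theta(\log n/\log\log n)$. With space proportional to the packed input, it is polylogarithmic and at least $\Omega(\log n)$. We have not determined the exponent in the second regime, nor whether $O(n+d)$ words always allow the optimal time. For the latter question, a random binary text has $\Theta(n\log n)$ tiles in expectation [23], so storing one word per tile cannot suffice.

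## A More Applications

**Distinct substrings.** Our algorithms access the dictionary only through $f$, its counterpart for the reversed text, and Count. If every substring is a pattern, then $f(U)=|U|$ and $\mathrm{Count}(l,r)=\binom{r-l+2}{2}$. Theorems 1 and 2 therefore hold for counting the distinct substrings of a fragment, with all terms in $d$ removed. In particular, $O(\log n/\log\log n)$ time is possible with $O(n\log n)$ words. The bounds in [12] are $O(\log n)$ time and $O(n\log^2n)$ words.

**Distinct squares.** A text has $O(n)$ distinct squares, and they can be found in linear time [14]. So both theorems apply with $d=O(n)$. Theorem 1 improves the $O(\log n)$ time and $O(n\log^2 n)$ words of [11] for counting the distinct squares in a fragment.

## B Omitted Proofs

**Proof of Lemma 6.** Both $U_h(i)$ and $U_h(k)$ begin with $U$. If both were longer than $U$, they would continue it with different letters. Then $U$ would have at least $2^{h+1}$ occurrences, contrary to the choice of $h$. This proves the last assertion. Since $i$ and $k$ are consecutive occurrences of $U$, the bridge is determined by $h$, a suitable endpoint and a direction. So there are at most $2n\log n$ bridges.

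In the suffix tree, a bridge is a pair of leaves whose lowest common ancestor $v$ is not the root and which are adjacent when the leaves below $v$ are sorted by text position. In a heavy path decomposition, at least one of the two lies below a light child of $v$.

For each heavy path, build the sorted doubly linked list of the leaves below its top. To do so, process the leaves in text order and append each to the $O(\log n)$ lists it belongs to. Then walk down each heavy path. At a node $v$, test each leaf below a light child against its two list neighbors, and afterwards delete all these leaves. Each list entry costs $O(1)$ time, and radix sort removes duplicates. ∎

**Proof of Lemma 7.** Let $a\le i'\le i$ and $j\le j'\le b$. Then $T[i',j'-p]=T[i'+p,j']$. An occurrence of this string at $i'+q$ with $0<q<p$ would contain an occurrence of $T[i,j-p]$ at $i+q$, which is impossible. So $(i',j')$ is closed with shift $p$. Its match extends to the same maximal match. ∎

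**Proof of Lemma 8.** The positions $k_q$ are those at which $\mathtt{lcp}(i,k)$ reaches a new positive maximum as $k$ increases from $i+1$. For $\ell_{q-1}<\ell\le\ell_q$, the next occurrence of $T[i,i+\ell-1]$ is therefore at $k_q$. It gives the closed cell $(i,k_q+\ell-1)$ with shift $k_q-i$. Prefixes longer than $\ell_m$ have no later occurrence.

Cells with the same $q$ have the same apex. Cells with different $q$ have different shifts, so they lie in different tiles. The borders in segment $q$ are the prefixes of $T[i,n]$ with lengths in $(\ell_{q-1},\ell_q]$, which gives the number of marked cells. ∎

**Proof of Lemma 9.** By Lemmas 6 and 8, the widths of the tiles sum to at most $2n\log n$. Reversing $T$ maps closed cells to closed cells and tiles to tiles, and it exchanges rows and columns. So the heights also sum to at most $2n\log n$. The weight of a tile is at most its width times its height. Hence
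$$\sum_\tau\sqrt{\mathrm{weight}(\tau)}\le\sum_\tau\frac{\mathrm{width}(\tau)+\mathrm{height}(\tau)}2\le2n\log n.$$
Every tile has width at least $1$, and a tile of weight above $\log^4n$ adds more than $\log^2n$ to the left side. ∎

**Proof of Lemma 10.** Suppose a tile with $a<l$ and $b>r$ has a cell in $Q(l,r)$. By Lemma 7, it contains $(l,r)$. So at most one tile $\tau$ contributes.

Again by Lemma 7, a column $i\ge l$ of $\tau$ meets $Q(l,r)$ exactly when $(i,r)\in\tau$, that is, when $i\le e$. The border of $(i,r)$ is $T[i,r-p]$. By the proof of Lemma 8, this column of $\tau$ has $f(T[i,r-p])-z_\tau(i)$ marked cells in rows up to $r$. Sum over $l\le i\le e$ and apply (1). ∎

**Proof of Lemma 11.** Let $\delta=\lceil\frac14\log\log n\rceil$. Write the first coordinates in base $2^\delta$, most significant digit first, with $O(\log n/\log\log n)$ digits. We use the wavelet matrix layout [13]. The list $P_0$ contains the points sorted by second coordinate, and $P_h$ is obtained by stably sorting $P_{h-1}$ by digit $h$.

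For each prefix of $P_{h-1}$ and each digit value $b$, define two *counters*: the number of points whose digit $h$ equals $b$, and the total weight of the points whose digit $h$ exceeds $b$. We also store where each digit value begins in $P_h$.

*Queries.* Consider the points with second coordinate at most $r$ whose first $h$ digits agree with those of $l-1$. By induction they form a range of $P_h$. For $h=0$, a table of size $n$ gives this range. The counters of the first kind map the range in $P_{h-1}$ to the range in $P_h$. Those of the second kind give the weight of the points in the range that first exceed $l-1$ at digit $h$. These weights add up to the answer. It therefore suffices to retrieve each counter in $O(1)$ time.

For (b), we store all counters explicitly. This takes $O(m2^\delta\log n)=O(m\log^2n)$ space and time.

*Space for (a).* At each level, we store the relevant digit and the weight of each point, in $O(\log\log n)$ bits. Divide the list into blocks of $g=\Theta(\sqrt{\log n})$ points and superblocks of $\lceil\log n\rceil$ blocks. At superblock boundaries, store all counters in full, using $O(\log^{5/4}n)$ bits. At block boundaries, store them relative to the superblock, packed into $O(\log^{1/4}n\log\log n)$ bits. A shared table of size $o(n)$ handles prefixes of a block. Each level takes $O(m\log\log n)$ bits plus $O(2^\delta)$ words, so the total is $O(n+m)$ words.

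*Construction for (a).* Group the levels into $O(\sqrt{\log n})$ phases of $\lceil\sqrt{\log n}/\delta\rceil$ levels each. At the start of a phase, form for each point a record containing its weight and its digits for this phase. A record has $O(\sqrt{\log n})$ bits. Choose the constant in $g$ so that a block of records has at most $\frac12\log n$ bits.

Using table lookups and shifts, we can stably partition the packed records by one bit in $O(1+m/g)$ time. A level needs $\delta$ such partitions, from the least significant bit of the digit upward. Its stored entries and counters take $O(1)$ lookups and packed additions per block, plus $O(2^\delta)$ time per superblock. Over all levels, this is $O(n+m\sqrt{\log n})$ time.

At the end of a phase, one stable counting sort puts the full points in the correct order. Its key consists of the digits of the phase, with the last digit most significant. This takes $O(m)+2^{O(\sqrt{\log n})}$ time per phase. ∎

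**Proof of Lemma 12.** Let $W=T[l,r]$, and let $\deg U$ be the number of letters $b$ such that $Ub$ occurs in $W$. The indicator of $Ub\in\mathcal D$ is $f(Ub)-f(U)$. Summing over the distinct nonempty substrings of $W$ gives
$$\mathrm{CountDistinct}(l,r)=\sum_U(1-\deg U)f(U),$$
where $U$ ranges over the same substrings. Those with $\deg U=0$ are the strings $T[i,r]$ with $l\le i\le\mathtt{pos}$. By (1), they contribute $\mathrm{Count}(l,r)-\mathrm{Count}(\mathtt{pos}+1,r)$.

Now fix any nonempty $U$. List its occurrences $i$ with $i\ge l$ and $i+|U|\le r$, and label each by the letter that follows it. Split the list into maximal runs of equal labels. Consider the points in $Q(l,r)$ created by bridges with string $U$.

The points of the first kind correspond to the boundaries between adjacent runs. For a point of the second kind we have $k<k'$, so $i$, $k$ and $k'$ all belong to the list. These points correspond to the runs whose label appears again later in the list.

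If the list is empty, there are no such points. Otherwise, let it have $N$ runs. Then there are $N-1$ points of the first kind and $N-\deg U$ of the second, with total weight $(\deg U-1)f(U)$. Thus the strings with $\deg U\ge1$ contribute $-\Psi(l,r)$. ∎

**Proof of Lemma 13.** By adding fixed points to $\varphi$, we may assume that $M$ is prime; this at most doubles $M$. Let $\lambda=K\lceil\log K\rceil$ and $q=\lfloor M/(4K\lambda)\rfloor$. If $q=0$, store the inverse explicitly. Otherwise $\nu=q\lambda/M$ lies between $1/(8K)$ and $1/(4K)$.

*One table.* Choose independent uniformly random affine maps $g_1,\dots,g_\lambda$ modulo $M$. For each $a\in[q]$, define a chain by
$$x_1(a)=g_1(a),\qquad x_{i+1}(a)=g_{i+1}(\varphi(x_i(a))).$$
Its *end* is $\varphi(x_\lambda(a))$. Keep the chains whose end is shared with no other chain, and store their pairs $(\text{end},a)$ in sorted order. An element is *covered* if it lies on a kept chain.

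*Coverage.* A random affine map sends two distinct arguments to independent uniform values. So any two chains can be coupled with two independent sequences of independent uniform elements, agreeing with them up to and including the first step at which their $\varphi$-values coincide. The chains have the same end exactly when such a step exists.

Fix $x$, and let $F_{a,i}$ be the event that chain $a$ is kept and $x_i(a)=x$. Given one of the two sequences, the other has the same $\varphi$-value at a given step with probability at most $K/M$. Hence
$$\Pr[F_{a,i}]\ge\frac1M\Big(1-\frac{q\lambda K}{M}\Big)\ge\frac3{4M}.$$
Two kept chains agree with their coupled sequences throughout, and the elements of a single chain are independent. So two different events $F_{a,i}$ occur together with probability at most $1/M^2$. By inclusion–exclusion, $x$ is covered with probability at least $\frac34\nu-\frac12\nu^2\ge1/(16K)$.

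*The structure.* Take $\lceil16K\ln K\rceil$ independent tables. The expected number of elements covered by none of them is at most $M/K$. Repeat the construction until there are at most $2M/K$ such elements, and store them explicitly, sorted by $\varphi$-value. The space is $O(M/K+(q+\lambda)K\log K)=O(M/K+K^3)$ words.

*Queries.* Given $y$, consider each table and each step $i\le\lambda$. Assume that $\varphi(x_i)=y$, compute the resulting end, and look it up by binary search. If it belongs to a chain $a$, recompute $x_i(a)$ and report it if $\varphi(x_i(a))=y$. This finds every covered preimage. Add the explicitly stored preimages and remove duplicates. The time is $O(t\lambda^2K\log K)=O(tK^3\log^3K)$. ∎

**Proof of Lemma 14.** For each point $(x_p,y_p)$ and each $0\le h\le\lceil\log(n+2)\rceil$, form the key $(h,\lfloor x_p/2^h\rfloor,y_p,p)$, carrying the weight of point $p$. Sort these $M=O(m\log n)$ keys lexicographically. The condition $x\ge l$ splits into $O(\log n)$ dyadic intervals. Together with $y\le r$, each interval selects a contiguous range of keys. It thus suffices to compute $O(\log n)$ prefix sums, each up to a given key.

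Cut the sorted list into buckets of $K$ keys. For each bucket, store its first key in a y-fast trie, together with the total weight of the earlier buckets. Let $\varphi(h,p)$ be the number of the bucket containing the key of $(h,p)$. This function is computable in $O(t)$ time, and each value has at most $K$ preimages. Apply Lemma 13 to it.

For a prefix sum, find the bucket in which the prefix ends, list its members, and add the weights of those in the prefix to the stored total. ∎

**Proof of Lemma 15.** Let $Z'$ count all pattern occurrences that start before $l$ and end after $r$. By inclusion–exclusion, $\mathrm{Count}(l,r)=X(l)-Y(r)+Z'$. Each occurrence counted by $Z'$ contains the fragment $T[l,r]$. It must be the leftmost occurrence of its pattern, since otherwise the string $T[l,r]$ would occur before $l$. So $Z'=Z(l,r)$. ∎

**Proof of Lemma 16.** Choose all arms uniformly at random, and make each round fixed with probability $1/2$, independently. Take a round $\rho'>4^A$ and lengths $a,b\in[A]$. With probability at least $1-(1-4^{-A})^{4^A}\ge1/2$, some earlier round shares the window of $\rho'$ with these lengths. Let $\rho$ be the last such round. It is linked to $\rho'$.

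The choice of $\rho$ depends only on the windows of lengths $(a,b)$. So, with conditional probability $1/16$, round $\rho$ is fixed, round $\rho'$ is not, and their arms differ in the next letter on both sides of the window. Call $(a,b)$ *successful* in that case. A successful pair is determined by $\rho$: it gives the lengths of the longest common suffix of the left arms and the longest common prefix of the right arms. Different successful pairs therefore give different rounds $\rho$.

The number of successful pairs is at most $A^2$, and its expectation is at least $A^2/32$. So it is at least $A^2/64$ with probability at least $1/64$. There are at least $R/2$ choices of $\rho'$. Hence some outcome has at least $R'$ rounds with $c$ or more successful pairs. Take $R'$ of them as the data rounds. ∎

**Proof of Lemma 17.** Let $W$ be the fragment between $I$ and $J$, and let $F(\cdot)$ be the number of distinct patterns in a fragment. Since occurrences lie within single phrases,
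$$F(IW)+F(WJ)-F(IWJ)-F(W)$$
counts the patterns that occur in both $I$ and $J$ but not in $W$. Each round contains each tag exactly once. So $u\#\theta v$ is counted exactly when $\theta$ appears in both $I$ and $J$ and $(u,v)$ is one of the windows counted by $\mu(\rho,\rho')$. ∎

**Proof of Lemma 18.** Read strings over $[B]$ as integers in base $B$, and let $g$ be an item of class $\xi$. For a fixed round $\rho$, let $[x_0(g),x_1(g))$ be the interval of all $x\in[B]^H$ with prefix $\xi\chi_\rho(g)$. For a data round that places $g$ at $(\xi,\eta)$, let $[y_0(g),y_1(g))$ be the interval of all $y\in[B]^{2H}$ with prefix $\eta$. In the corresponding copy, $g$ blocks an edge of the path $(x,y)$ exactly when $x$ and $y$ lie in these intervals. The number of items blocking the path is therefore
$$\sum_{i,j\in\{0,1\}}(-1)^{i+j}\,\big|\{g: x_i(g)\le x,\ y_j(g)\le y\}\big|.$$

Identify the $4G$ tags with the triples $(g,i,j)$. Sort the phrases of a fixed round by $(i,j,x_i(g))$, and those of a data round by $(i,j,y_j(g))$. Order the remaining rounds in any fixed way.

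Each of the four cardinalities above is now the number of tags common to a range of the fixed round and a range of the data round. The two rounds are linked, so Lemma 17 gives this number with four queries. The positions of the ranges do not depend on the input, because every input places exactly $\beta$ items at each vertex of level less than $H$. ∎

**Proof of Lemma 19.** Choose all labels independently and uniformly.

For (i), fix a data round and sets $E_i$. The partners are distinct rounds, so an item avoids all the sets with probability $\prod_i(1-|E_i|/B)\le e^{-2L}\le n^{-2}$. Some $cB$ items do so with probability at most $G^{cB}n^{-2cB}\le n^{-cB}$. There are at most $n2^{cB}$ choices of the round and the sets, and $cB\le L^6$. So (i) fails with probability $o(1)$.

For (ii), fix an input and a vertex of positive level in some copy. Its incoming edges all have the same label, and their tails hold $\beta B$ distinct items. The probability that at least $B/2$ of these items receive that label is at most $(2e\beta/B)^{B/2}=(2e/L)^{B/2}$. The copies have $cR'V(H+1)\le n$ vertices in total. So the expected fraction of inputs that are not good is $o(1)$. By Markov's inequality, (ii) also fails with probability $o(1)$. ∎

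**Proof of Lemma 20.** Remove the blocked edges from a switch. Every vertex on the tail side retains at least $B-\beta\ge B/2$ edges, and every vertex on the head side retains at least $B/2$. So a perfect matching exists.

A theorem of M. Hall [19] states that if a bipartite graph has a perfect matching and all vertices on one side have degree at least $q$, then it has at least $q!$ perfect matchings. Each of the $kH/B$ switches therefore has at least
$$(B-\beta)!\ge\Big(\frac{B-\beta}{e}\Big)^{B-\beta}\ge B^{31B/32}$$
perfect matchings without blocked edges. The matchings in different switches can be chosen independently. ∎
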